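# Fusion categories of square-free, prime and prime-squared global dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a pre-modular category of square-free global dimension is an equivariantization of a pointed category, up to one possible factor of dimension 5. We show that every pre-modular category of global dimension $p^2$ is pointed when $p\ge 13$ is prime, and this bound is sharp. As a consequence, every spherical fusion category of prime global dimension $p\neq5$ is pointed.

## 1. Introduction

We work over $\mathbb C$, and the dimension of a category always means its global dimension. Let $\varphi=(1+\sqrt5)/2$. We write $\mathrm{Fib}$ and $\mathrm{YL}$ for the categories with fusion rule $X\otimes X=\mathbf 1\oplus X$ and $d_X=\varphi$, respectively $d_X=-\varphi^{-1}$, with any braiding. Their product has dimension $5$.

**Previous results.**

* Ostrik [O] classified spherical fusion categories of integer dimension at most $5$.
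* Yu [Y1] proved a Lagrange theorem for global dimension and classified pre-modular categories of integer dimension at most $10$. He asked about dimensions $p$ and $p^2$, for $p$ prime.
* Schopieray [S] classified pre-modular categories of dimension $p$, and Yu [Y3] those of dimension $2p$.
* Yu [Y2] classified the *non-simple* modular categories of dimension $p^2$.
* Without a braiding, dimension $p>5$ was settled only for special primes. Schopieray [S] treated $p=2q+1$ with $q$ an odd prime. Meng and Yu [MY] treated $p=4q+1$ with $q$ an odd prime, provided that $2$ is a primitive root modulo $q$ or $29\ne p<2^{22}$.

**New results.**

**Theorem A.** *Let $\mathcal C$ be a pre-modular category whose dimension is a square-free integer. Then*
$$\mathcal C\simeq \mathcal P^G\qquad\text{or}\qquad \mathcal C\simeq \mathrm{Fib}\boxtimes\mathrm{YL}\boxtimes\mathcal P^G,$$
*where $\mathcal P^G$ is the equivariantization of a pointed pre-modular category by a finite group. If $\mathcal C$ is modular or super-modular, then $G$ is trivial.*

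**Theorem B.** *For every prime $p\ge13$, every pre-modular category of dimension $p^2$ is pointed.*

Non-pointed modular categories of dimension $p^2$ exist for $p=2,3,5,7,11$ (see [Y1, Y2]). So they exist if and only if $p\le 11$. We do not classify them for these small primes.

**Theorem C.** *Every spherical fusion category of prime dimension is pointed or tensor equivalent to $\mathrm{Fib}\boxtimes\mathrm{YL}$.*

Theorem A comes from the equality case of a norm inequality for representations of $SL_2(\mathbb Z_p)$. For Theorem B we compute $\sum d_X\otimes d_X$ over the simple objects with a given twist. This embeds a root lattice in some $\mathbb Z^r$, and the rigidity of such embeddings determines the dimensions. That step is modelled on the theory of exceptional characters of finite groups. Gaussian periods were used for trace estimates in [MY, Y3].

## 2. Preliminaries

We use the standard theory in [EGNO, DGNO]. Divisibility refers to algebraic integers, and $\mathcal C'$ denotes the Müger center.

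**(F1)** The dimension of a fusion subcategory divides that of the category [Y1, Thm. 3.1].

**(F2)** A spherical fusion category of integer dimension $D$ has rank at most $D$. It is pointed if its rank is $D$, that is, if all $d_X=\pm1$ [O, Lemma 4.2.2, Rem. 4.2.3].

Let $\mathcal N$ be modular of integer dimension $D$, with modular data $S$ and $T=\mathrm{diag}(\theta_X)$. Let $V$ have an orthonormal basis $e_X$ indexed by the simple objects, and put $d=Se_{\mathbf 1}=\sum d_Xe_X$.

**(F3)** The matrix $S$ is symmetric and $S\bar S=D$. Each $d_X$ is real and nonzero, and $d_X^2\mid D$. The characters of the Grothendieck ring are $X\mapsto S_{XY}/d_Y$, and the Verlinde formula holds. A modular subcategory of a pre-modular category is a Deligne factor.

Put
$$w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad u_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar u_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad h_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.$$
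For $a\in\hat{\mathbb Z}^\times$, let $\sigma_a$ be the automorphism raising roots of unity to the power $a$.

**(F4)** [DLN, Thm. II] The group $SL_2(\mathbb Z)$ acts unitarily on $V$. The element $w$ acts by $s=i^jS/\sqrt D$ for some $j$, and $u_1$ acts by a root-of-unity multiple $t$ of $T$. One may replace $(s,t)$ by $(x^{-3}s,xt)$ whenever $x^{12}=1$. The order $N$ of $t$ divides $12\,\mathrm{ord}\,T$. The action factors through $SL_2(\mathbb Z/N)$ and is defined over $\mathbb Q(\zeta_N)$. Each $h_a$ acts by a signed permutation matrix, and
$$\sigma_a(s)=h_as=sh_a^{-1}.$$
The resulting Galois permutation $\hat\sigma_a$ of the simple objects satisfies $\sigma_a(S_{XY})=\pm S_{X,\hat\sigma_aY}$ and $t_{\hat\sigma_aX}=t_X^{a^2}$. In particular, $\sigma_a(d)$ is equal or orthogonal to $d$.

**(F5)** The integers $D$ and $\mathrm{ord}\,T$ have the same prime divisors [BNRW, Thm. 3.9].

**(F6)** The indicator $\nu(X)=D^{-1}\sum_{Y,Z}N_{YZ}^Xd_Yd_Z(\theta_Y/\theta_Z)^2$ is $\pm1$ if $X$ is self-dual and $0$ otherwise [NS, §7].

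For a unit $y$, matrix multiplication gives
$$w^{-1}u_{-1/y}w=\bar u_{1/y}=u_yh_ywu_y.\tag{1}$$
Suppose that $SL_2(\mathbb F_p)$ acts unitarily on a space, and let $\zeta$ be a primitive $p$-th root of unity. Let $P_k=p^{-1}\sum_x\zeta^{-kx}u_x$ be the projection onto the $\zeta^k$-eigenspace $V_k$ of $u_1$. For $v\in V_a$ and $v'\in V_b$, equation (1) gives
$$p\langle P_kwv,wv'\rangle=\langle v,v'\rangle+\sum_{y\ne0}\zeta^{k/y+(a+b)y}\langle h_ywv,v'\rangle.\tag{2}$$

## 3. A local inequality

**Proposition 1.** *Let $SL_2(\mathbb Z_p)$ act unitarily through a finite quotient. Let $\psi$ be a character of $\mathbb Z_p$. Let $\chi$ be a quadratic character of $\mathbb Z_p^\times$, of conductor $p$ if $p$ is odd and of conductor $8$ if $p=2$. Let $P$ and $E$ be the orthogonal projections onto*
$$\{v:u_xv=\psi(x)v\ \ \forall x\}\quad\text{and}\quad\{v:h_av=\chi(a)v\ \ \forall a\}.$$
*Then $A=PEwP$ satisfies $\|A\|\le p^{-1/2}$.*

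*If $v=Pv$ is a unit vector with $\|Av\|=p^{-1/2}$, then one of the following holds.*

*(a) $Ev=v$.*

*(b) $p=5$, the vector $v$ generates a representation of $PSL_2(\mathbb F_5)$, and the Gram matrices of the five pairs $(P_kwv,P_kwh_2v)$ are $\frac15$ times*
$$0,\quad \begin{pmatrix}1&-1\\-1&1\end{pmatrix}\text{ (twice)},\quad\begin{pmatrix}\varphi^2&1\\1&\varphi^{-2}\end{pmatrix},\quad\begin{pmatrix}\varphi^{-2}&1\\1&\varphi^{2}\end{pmatrix}.$$

*Proof.* Since $\chi$ is quadratic, $E$ commutes with $w$. Hence $\|A\|\le\|EP\|^2=\|PEP\|$. This is at most the proportion of units $a$ with $\psi(a^2\,\cdot)=\psi$, because $Ph_aP=0$ for the other $a$.

If $p$ is odd and $\psi$ has order $p^c>1$, that proportion is $2/(p^{c-1}(p-1))$. If $p=2$ and $\psi$ has order at least $16$, it is at most $1/2$. If $p=3$ and $\psi$ has order $3$, we can make $\psi$ trivial by twisting with a cubic character of $SL_2(\mathbb Z_3)$, which does not change $w$ or the $h_a$. So $\|A\|<p^{-1/2}$ outside the three cases below.

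In the first two cases $P$ and $E$ commute, so $A=PwEP$. It then suffices to prove $\|Pwv\|^2\le1/p$ for unit vectors $v=PEv$, and equality in the proposition forces (a). Put $f(x)=\langle\bar u_xv,v\rangle$. By (1),
$$\|Pwv\|^2=\int_{\mathbb Z_p}\psi(x)f(x)\,dx,\qquad f(x)=\psi(2/x)\chi(x)\langle wv,v\rangle\quad(x\in\mathbb Z_p^\times).$$

*Case 1: $p$ is odd and $\psi=1$.* The units contribute $0$ to the integral, and the non-units contribute at most $1/p$.

*Case 2: $p=2$ and $\psi^8=1$.* Put $\alpha=\|Pwv\|\ge|\langle wv,v\rangle|$. A Gauss sum for $\chi$ modulo $8$ has absolute value at most $\sqrt8$, so the units contribute at most $\alpha/\sqrt8$.

For $x\in2\mathbb Z_2^\times$ put $a=1+2x\equiv5\pmod 8$. The identity $u_2\bar u_x=\bar u_{x/a}h_au_{2/a}$ gives $f(x/a)=-f(x)$, while $\psi(x/a)=\psi(x)$. The map $x\mapsto x/(1+2x)$ is a measure-preserving bijection of $2\mathbb Z_2^\times$, so this set contributes $0$.

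Finally, $4\mathbb Z_2$ contributes at most $1/4$. Thus $\alpha^2\le\frac14+\alpha/\sqrt8$, which gives $\alpha\le1/\sqrt2$.

*Case 3: $p=5$ and $\psi$ has order $5$.* Every element of the congruence subgroup $\Gamma(5)$ is uniquely $u_xh_a\bar u_y$ with $x,y,a-1\in5\mathbb Z_5$. The operator $PEwP$ absorbs the averages over these three subgroups, and $\chi(-1)=1$. So $A$ vanishes on the orthogonal complement of the $\pm\Gamma(5)$-invariants. We may therefore assume that the group is $PSL_2(\mathbb F_5)$. Then $E=(1-h_2)/2$ and $A$ is self-adjoint.

Put $\zeta=\psi(1)$, $\eta_j=\zeta^j+\zeta^{-j}$ and $r=\eta_1-\eta_2=\pm\sqrt5$. For a unit vector $v\in V_1$ we have $h_2v\in V_{-1}$, and the numbers $\alpha=\langle wv,v\rangle$ and $\beta=\langle h_2wv,v\rangle$ are real. By (2), five times the $k$-th Gram matrix is
$$\begin{pmatrix}1+\eta_{k+2}\alpha+\eta_{2k+1}\beta&\eta_{2k}\alpha+\eta_k\beta\\ \eta_{2k}\alpha+\eta_k\beta&1+\eta_{k-2}\alpha+\eta_{2k-1}\beta\end{pmatrix}.\tag{3}$$
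Taking $k=1$ gives $\|Av\|^2=(2+r(\alpha-\beta))/20$. Since $\langle Av,v\rangle=(\alpha-\beta)/2$, we get $10A^2=1+rA$ on $V_1$. The possible eigenvalues are $r/5$ and $-r/10$, which proves the bound.

In the equality case, $\alpha=r/5+\tau$ and $\beta=-r/5+\tau$ for some real $\tau$. For $k=0$, the matrix (3) has diagonal entries $-\tau$ and off-diagonal entries $4\tau$. It is positive semidefinite, so $\tau=0$. Substituting in (3) gives (b). ∎

## 4. Square-free dimension

Call a pre-modular category $\mathcal B$ *reduced* if either $\mathcal B'$ is trivial, or $\mathcal B'$ has simple objects $\mathbf 1,\delta$ with $(d_\delta,\theta_\delta)\ne(1,1)$. In the second case, tensoring with $\delta$ fixes no simple object of $\mathcal B$.

We need modular extensions without assuming pseudo-unitarity.

**Lemma 2.** *Let $\mathcal B$ be reduced of dimension $2m$, with $m$ an odd integer and $\mathcal B'=\langle\delta\rangle$. Then either $\mathcal B=\mathcal B_0\boxtimes\langle\delta\rangle$ with $\mathcal B_0$ modular, or $\mathcal B$ is the trivial component of a $\mathbb Z/2$-graded modular category of dimension $4m$.*

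*Proof.* If $\mathcal B$ has a faithful $\mathbb Z/2$-grading, its trivial component has dimension $m$ and does not contain $\delta$, by (F1). This gives the first alternative.

Assume there is no such grading. By (F1), $\delta$ is the only invertible object of order $2$ in $\mathcal B$. Half-braidings on $\mathbf 1$ are characters of the universal grading group. Hence $\mathbf 1$ and $\delta$ are the only objects $z$ of the Drinfeld center $\mathcal Z(\mathcal B)$ with $z\otimes z\cong\mathbf 1$.

By an *extension* we mean a non-degenerate braided fusion category $\mathcal N=\mathcal B\oplus\mathcal B_1$, faithfully graded by $\mathbb Z/2$. It has dimension $4m$, and $\delta$ has double braiding $-1$ with $\mathcal B_1$.

*Step 1: some extension has a simple object $X\in\mathcal B_1$ with $\delta X\not\cong X$.*

Suppose $\langle\delta\rangle$ is Tannakian. Then $\mathcal B=\mathcal A^{\mathbb Z/2}$ with $\mathcal A$ non-degenerate. Since $H^4(\mathbb Z/2,\mathbb C^\times)=0$, the action extends to a crossed braided category $\mathcal A\oplus\mathcal A_g$ [ENO2, Thms. 1.3, 7.12]. Its equivariantization is an extension. Every simple $Y\in\mathcal A_g$ is fixed by $g$, because $Y\otimes Y^*\cong g(Y^*)\otimes Y$ contains $\mathbf 1$. So $Y$ has two equivariant structures, and $\delta$ exchanges them.

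Suppose $\langle\delta\rangle=\mathrm{sVec}$. An extension $\mathcal N$ exists by the main theorem of [JR]. Given an extension $\mathcal K=\langle f\rangle\oplus\mathcal K_1$ of $\mathrm{sVec}$, de-equivariantizing the centralizer of $\delta\boxtimes f$ in $\mathcal N\boxtimes\mathcal K$ gives another extension $\mathcal N*\mathcal K$ (the product of [LKW]). Its odd part is $\mathcal B_1\boxtimes_{\mathrm{sVec}}\mathcal K_1$. If $\delta$ fixes every simple object of $\mathcal B_1$, take $\mathcal K$ to be an Ising category. Since $\mathrm{Vec}\boxtimes_{\mathrm{sVec}}\mathrm{Vec}\simeq\mathrm{sVec}$, the object $\delta$ acts freely on the new odd part.

*Step 2: for an extension as in Step 1, the spherical structure $j$ of $\mathcal B$ extends to a pivotal structure. This structure is spherical if $d_Y=d_{Y^*}$ for one simple $Y\in\mathcal B_1$.*

Through $j$, the double dual is a $\mathcal B$-bimodule autoequivalence of $\mathcal B_1$. This bimodule category is invertible, so the autoequivalence is $z\otimes-$ for some $z\in\mathcal Z(\mathcal B)$ [ENO2, §5.1, Thm. 6.1]. Since $j$ is spherical, the canonical monoidal trivialization of the quadruple dual restricts to $j^2$ on $\mathcal B$ [EGNO, §7.21]. Hence $z\otimes z\cong\mathbf 1$. Since $X^{**}\cong X\not\cong\delta X$, we get $z=\mathbf 1$.

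So $j$ extends to $\mathcal B_1$ as an isomorphism of bimodule functors. Its failure to be monoidal on $\mathcal B_1\times\mathcal B_1$ is an automorphism of the bimodule equivalence $\mathcal B_1\boxtimes_{\mathcal B}\mathcal B_1\to\mathcal B$. This is a scalar, and rescaling $j$ on $\mathcal B_1$ removes it. Finally, $Y\mapsto d_{Y^*}/d_Y$ is a character of the universal grading group that is trivial on $\mathcal B$. So it is a constant sign on $\mathcal B_1$.

*Step 3: sphericality.* If $Y$ is simple and $\delta Y\cong Y$, then $d_\delta=1$ and $Y\otimes Y^*\in\mathcal B$ is $\delta$-stable. Hence
$$\delta Y\cong Y\ \Longrightarrow\ 2\mid d_Yd_{Y^*}.\tag{4}$$
Some simple $Y\in\mathcal B_1$ satisfies $Y^*\cong Y$ or $Y^*\cong\delta Y$. Otherwise, by (4), every orbit under duality and $\delta\otimes-$ would contribute a multiple of $4$ to $\sum_{\mathcal B_1}d_Yd_{Y^*}=2m$.

By Step 2 we are done unless $Y^*\cong\delta Y$ and $d_\delta=-1$. In that case $d_{Y^*}=-d_Y$. The traces of the twist on $Y$ and $Y^*$ agree up to the choice of left or right trace, so $\theta_{Y^*}/\theta_Y=(d_{Y^*}/d_Y)^{\pm1}=-1$. Also $\theta_{\delta Y}=-\theta_\delta\theta_Y$. Thus $\theta_\delta=1$, and $\langle\delta\rangle=\mathrm{sVec}$.

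Take for $\mathcal K$ a pointed extension with group $\langle g\rangle=\mathbb Z/4$ and $f=g^2$. In $\mathcal N*\mathcal K$ the simple object $Y\boxtimes g$ is self-dual and is not fixed by $\delta$. Step 2 applied to this extension finishes the proof. ∎

**Proposition 3.** *A reduced category $\mathcal B$ of square-free dimension is $\mathcal P$ or $\mathrm{Fib}\boxtimes\mathrm{YL}\boxtimes\mathcal P$, with $\mathcal P$ pointed.*

*Proof.* By Lemma 2 there are two situations to consider.

* (I) $\mathcal B=\mathcal N$ is modular. Put $m=\dim\mathcal B$ and $v=e_{\mathbf 1}$.
* (II) $\dim\mathcal B=2m$ and $\mathcal N=\mathcal B\oplus\mathcal B_1$ is modular. Put $v=e_{\mathbf 1}+d_\delta e_\delta$, as in [BRWZ, Y3].

In both, $d_X^2\mid\dim\mathcal B$ for simple $X\in\mathcal B$. In (II), the vector $S(e_X+d_\delta e_{\delta X})$ equals $2\sum_{Y\in\mathcal B}S_{XY}e_Y$. Taking norms gives $\sum_{Y\in\mathcal B}|S_{XY}/d_X|^2=2m/d_X^2$, and the left side is an algebraic integer.

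*Step 1: equality at every prime.* Put $b=\sum_{X\in\mathcal B}d_Xe_X$ and $c=i^j/\sqrt m$. Then $sv=cb$ and $\langle sv,v\rangle=c\|v\|^2$. Define $\chi=\prod\chi_p$ by $\sigma_a(c)=\chi(a)c$. Since $m$ is square-free, $\chi_p$ is as in Proposition 1 for each $p\mid m$. By (F4),
$$\langle h_asv,v\rangle=\chi(a)c\|v\|^2,\qquad sh_a^{-1}v=\chi(a)c\,\sigma_a(b).\tag{5}$$

Regard $V$ as a representation of $\prod_pSL_2(\mathbb Z_p)$, and use a subscript $p$ for operators coming from the $p$-th factor. For $p\mid m$, the vector $v$ is an eigenvector of the $u_x$ with $x\in\mathbb Z_p$. In (II) this uses that $p$ is odd and $\theta_\delta=\pm1$. Let $A_p$ be the corresponding operator of Proposition 1. Averaging (5) against $\chi$ gives
$$c\|v\|^2=\Big\langle\prod_{p\mid m}A_p\prod_{p\nmid m}(E_pw_p)\,v,\ v\Big\rangle.$$
The factors commute, and almost all are the identity. They have norms at most $p^{-1/2}$ and $1$ respectively, while $|c|=m^{-1/2}$. So every factor attains its bound on $v$. Thus $E_pv=v$ for every prime $p$, except that alternative (b) may hold at $5$ when $5\mid m$.

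If (b) does not occur, (5) shows that $b$ is rational. Since $d_X^2\mid\dim\mathcal B$, all $d_X=\pm1$ on $\mathcal B$, and $\mathcal B$ is pointed by (F2). From now on assume that (b) holds.

*Step 2: the dimensions.* By (5), the entries of $b$ lie in $\mathbb Q(\sqrt5)$. Let $\sigma=\sigma_a$, where $a$ is $2$ at the prime $5$ and $1$ elsewhere. Then $sh_av=-c\,\sigma(b)$.

The Gram matrices in (b) are singular. Reading them off gives the following statement for simple $Y\in\mathcal B$:

$(*)$ The ratio $\sigma(d_Y)/d_Y$ takes the values $1,\ -\varphi^{-2},\ -\varphi^{2}$. These account for the fractions $2/5,\ \varphi^2/5,\ \varphi^{-2}/5$ of $\sum d_Y^2$.

Accordingly $d_Y$ is an integer multiple of $1$, $\varphi$ or $\varphi^{-1}$. The multiple is $\pm1$, since $d_Y^2\mid\dim\mathcal B$. It follows that $\operatorname{rank}\mathcal B=\frac45\dim\mathcal B$ and $b\perp\sigma(b)$.

We claim that in (II) the statement $(*)$ also holds on $\mathcal B_1$. The number of simple objects fixed by $\delta$ is the trace
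$$\sum_YS_{\delta Y}/d_Y=d_\delta(\operatorname{rank}\mathcal B-\operatorname{rank}\mathcal B_1),$$
and this number is zero if $d_\delta=-1$. So $\delta$ has $\frac12\operatorname{rank}\mathcal B=4m/5$ orbits on $\mathcal B_1$.

To the orbit of $Y$ attach $y=d_Y$ if the orbit is free, and $y=d_Y/\sqrt2$ otherwise. Since $Y\otimes Y^*\in\mathcal B$, (4) shows that $y^2$ is a totally positive element of $\mathbb Z[\varphi]$. We have $\sum y^2=\sum\sigma(y)^2=m$. We also have $\sum y\sigma(y)=0$, since $d\perp\sigma(d)$ and $b\perp\sigma(b)$. Hence the average over the orbits of
$$2y^2+2\sigma(y)^2+y\sigma(y)$$
is $5$. If $y^2$ has trace at least $4$, this expression is at least $6$. Otherwise $y\in\pm\{1,\varphi,\varphi^{-1}\}$ and it equals $5$. So only these values of $y$ occur. The equations $\sum y^2=m$ and $\sum y\sigma(y)=0$ force the proportions $2:1:1$, which proves the claim.

*Step 3: the fusion rules.* Let $J=\hat\sigma(\mathbf 1)$, so that $d_J=\pm1$ and $S_{JY}=d_J\sigma(d_Y)$. In (II), taking $Y=\delta$ shows $J\in\mathcal B$. The eigenvalues of $J$ are the real numbers $d_J\sigma(d_Y)/d_Y$. So $J$ is self-dual, $\mathrm{FPdim}\,J=\varphi^2$, and $d_J=-1$. By $(*)$ and the Verlinde formula,
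$$\dim\mathrm{Hom}(\mathbf 1,J^{\otimes k})=\tfrac15\big(2(-1)^k+\varphi^{2-2k}+\varphi^{2k-2}\big).$$
For $k=3,4$ this equals $1,4$. Hence $J\otimes J=\mathbf 1\oplus J\oplus X_+\oplus X_-$, with four distinct simple summands.

Apply the Perron–Frobenius theorem in the subcategory $\langle J\rangle$. The coefficient of $\varphi^{2k}$ in the formula above is $1/\mathrm{FPdim}\langle J\rangle$, so
$$\mathrm{FPdim}\langle J\rangle=5\varphi^2=1+\varphi^4+2\varphi^2.$$
On the other hand, $\mathrm{FPdim}X_++\mathrm{FPdim}X_-=2\varphi$. So $\langle J\rangle$ has rank $4$ and $\mathrm{FPdim}X_\pm=\varphi$.

From $d_{X_+}+d_{X_-}=1$ we get, after relabelling, $d_{X_+}=\varphi$ and $d_{X_-}=-\varphi^{-1}$. Comparing both kinds of dimension shows that $X_\pm$ is self-dual and $X_\pm\otimes X_\pm=\mathbf 1\oplus X_\pm$.

The modular subcategory $\langle X_+\rangle$ splits off. The object $X_-$ lies in the complementary factor, since otherwise it would be $X_+$ times an invertible object and have dimension $\pm\varphi$. So $\mathcal B=\mathrm{Fib}\boxtimes\mathrm{YL}\boxtimes\mathcal P$. Here $\mathcal P$ is reduced of square-free dimension prime to $5$, and is pointed by Step 1. ∎

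**Proof of Theorem A.** By Deligne's theorem, $\mathcal C'=\mathrm{Rep}(H)$ as a fusion category, and $|H|$ is square-free by (F1). The functions $\theta$ and $d/\mathrm{FPdim}$ on its simple objects are given by central elements of $H$ of order at most $2$. If both are trivial, put $G=H$. Otherwise $H=G\times\mathbb Z/2$ with $|G|$ odd.

In either case $\mathrm{Rep}(G)$ has trivial twists and positive dimensions. De-equivariantization gives $\mathcal C=\mathcal B^G$, with $\mathcal B$ reduced of dimension $\dim\mathcal C/|G|$. If $\mathcal B$ is pointed we are done, and by Proposition 3 this is so whenever $5\nmid\dim\mathcal C$.

Otherwise $\mathcal B=\mathrm{Fib}\boxtimes\mathrm{YL}\boxtimes\mathcal P$. Each $X_\pm$ is determined by its fusion rule and dimension, so it is $G$-invariant. Since $|G|$ is square-free, $H^2(G,\mathbb C^\times)=0$, and $X_\pm$ has an equivariant lift $Y$. Write $Y\otimes Y^*=\mathbf 1\oplus Z$. Then $Z$ is a self-dual lift of $X_\pm$, so it differs from $Y$ by a linear character of $G$. Therefore $Z\otimes Z=Y\otimes Y^*=\mathbf 1\oplus Z$.

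As in Step 3, $\mathrm{Fib}\boxtimes\mathrm{YL}$ splits off $\mathcal C$. The remaining factor has dimension prime to $5$, so it has the first form. ∎

## 5. Two lemmas

For a cyclotomic number $\alpha$, let $M(\alpha)$ be the mean of $|\sigma(\alpha)|^2$ over its conjugates, as in Cassels [C]. A nonzero algebraic integer has $M(\alpha)\ge1$.

**Lemma 4.** *Let $p\ge11$ and let $\xi$ be a primitive $p^2$-th root of unity. Suppose $\alpha\in\mathbb Z[\xi]$ is real and nonzero, with $M(\alpha)\le 2p/(p-1)$. Then either $\alpha=\pm1$, or $\alpha\equiv\pm2\pmod{1-\xi}$ and $M(\alpha)\ge(2p-4)/(p-1)$.*

*Proof.* Put $\zeta=\xi^p$. Each $\beta\in\mathbb Z[\zeta]$ is uniquely $\sum_{x\in\mathbb F_p}a_x\zeta^x$ with $r=\sum a_x$ in the interval $(-p/2,p/2)$. With $q=\sum a_x^2\ge|r|$, we have $(p-1)M(\beta)=pq-r^2$. This is at least $2p-4$ if $q=2$, and at least $3p-9>2p$ if $q\ge3$. If $\beta$ is real then $a_x=a_{-x}$. This settles the case $\alpha\in\mathbb Z[\zeta]$.

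Otherwise write $\alpha=\sum_{|i|<p/2}\alpha_i\xi^i$ with $\alpha_i\in\mathbb Z[\zeta]$. Then $\alpha_{-i}=\bar\alpha_i$ and $M(\alpha)=\sum M(\alpha_i)<3$. So exactly two terms $\alpha_{\pm i}$ are nonzero, and $M(\alpha_i)\le p/(p-1)$. Hence $\alpha_i=\pm\zeta^x$. This gives $\alpha\equiv\pm2$ and $M(\alpha)=2$. ∎

Write $\beta^{\otimes2}=\beta\otimes\beta$. Let $A_{\ell-1}$ and $D_\ell$ be the sublattices of $\mathbb Z^\ell$ on which the coordinate sum is zero, respectively even.

**Lemma 5.** *Let $O$ be a free abelian group of finite rank and $\Gamma$ a direct summand. Suppose that elements $d_X,\beta_i\in O$ satisfy*
$$\sum_{X\in I}d_X^{\otimes2}=\sum_{i=1}^\ell\beta_i^{\otimes2}+\Omega,\qquad\Omega\in\Gamma\otimes\Gamma.$$
*Put $b=\sum\beta_i$ and $\Lambda=\{(L\beta_i)_i: L\in\mathrm{Hom}(O/\Gamma,\mathbb Z)\}$. The following hold up to signs and order of the $d_X$.*

*(a) Suppose $\Lambda=A_{\ell-1}$ with $\ell\ge2$, and suppose $b\notin2\Gamma$ if $\ell=4$. Then for some $\gamma\in\Gamma$, the $d_X$ are $\beta_1+\gamma,\dots,\beta_\ell+\gamma$ followed by elements of $\Gamma$. The tensor squares of the latter sum to $\Omega-\gamma\otimes b-b\otimes\gamma-\ell\gamma^{\otimes2}$.*

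*(b) Suppose $\Lambda\supseteq D_\ell$ with $\ell\ge4$. Then the $d_X$ are $\beta_1,\dots,\beta_\ell$ followed by elements of $\Gamma$. The only exception is that, if $\Lambda=D_4$, the first four may instead be the elements $(\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)/2$ with a fixed product of signs.*

*Proof.* Applying $L\otimes L$ shows that $(L\beta_i)\mapsto(Ld_X)$ is a well-defined isometric embedding $\iota:\Lambda\to\mathbb Z^I$. If its $X$-coordinate vanishes, then $d_X\in\Gamma$. Applying $L\otimes\mathrm{id}$ gives
$$\sum L(d_X)d_X=\sum L(\beta_i)\beta_i.\tag{6}$$

(a) The vectors $\iota(e_1-e_i)$ have norm $2$ and mutual inner products $1$. Their supports are two-element sets meeting pairwise in one point, so they form a star or a triangle.

For a star, $\iota$ is the standard inclusion up to signs and order. So $d_i=\beta_i+\gamma_i$ with $\gamma_i\in\Gamma$, and (6) for $e_i-e_j$ gives $\gamma_i=\gamma_j$.

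For a triangle, $\ell=4$ and $\iota$ has three nonzero coordinates. These are orthonormal vectors of $A_3^*$, hence are $z\mapsto\pm(z_1+z_j)$ for $j=2,3,4$. Then (6) for $(1,1,-1,-1)$ gives $b\in2O\cap\Gamma=2\Gamma$, which is excluded.

(b) The coordinates of $\iota$ are vectors $x_X\in\Lambda^*\subseteq\mathbb Z^\ell\cup(\mathbb Z+\frac12)^\ell$ with $\sum x_Xx_X^{\mathsf T}=1$. At least $\ell$ of them are nonzero, each nonzero one has $|x_X|^2\ge1$, and $\sum|x_X|^2=\ell$. So the nonzero ones form an orthonormal basis. Up to signs this is the standard basis or, if $\Lambda=D_4$, one of the two half-integral bases. By (6), $d_X=\sum_i(x_X)_i\beta_i$ whenever $x_X\neq0$. ∎

## 6. Dimension $p^2$

Let $\mathcal N$ be modular of dimension $p^2$, with $p\ge13$. A rational $d_X$ equals $\pm1$ by (F3). So by (F2), $\mathcal N$ is pointed if $d$ is rational. **We assume that $d$ is not rational and derive a contradiction.**

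By (F4) and (F5) we may choose $t$ of order $p^e$. Then $s=\varepsilon S/p$ with $\varepsilon=\pm1$. Let $\mathfrak p$ be the prime above $p$ in $\mathbb Q(\zeta_{p^e})$. All twists are $1$ modulo $\mathfrak p$, so the balancing equation gives
$$S_{XY}\equiv d_Xd_Y\pmod{\mathfrak p}.\tag{7}$$

### 6.1 The order of $t$ is $p$

Suppose $e\ge2$, and let $R=\{X:t_X^p\ne1\}$. If $t_X$ has order $p^c>1$, the size of the Galois orbit of $X$ is a multiple of $p^{c-1}(p-1)/2$. The rank is at most $p^2$. So $e=2$, and $|R|$ is $p(p-1)$ or $p(p-1)/2$. Note that $M(d_X)$ is constant on Galois orbits and $\sum M(d_X)=p^2$.

Suppose $|R|=p(p-1)$. Then $M(d_X)\le(p+1)/(p-1)$ for $X\in R$, so $d_X=\pm1$ by Lemma 4. The other objects have $\sum d_X^2=p$. By Cauchy–Schwarz, $\langle d,\sigma(d)\rangle\ge p(p-1)-p>0$ for every $\sigma$. So $d$ is rational by (F4), a contradiction.

Suppose $|R|=p(p-1)/2$. Then $R$ is one orbit with distinct twists. Any $X\in R$ is therefore self-dual, so $S_{XX}$ is real. We have
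$$|R|\,M(d_X)\le p^2,\qquad|R|\,M(S_{XX})=\sum_{Y\in R}|S_{XY}|^2\le p^2.$$
So Lemma 4 applies to both $d_X$ and $S_{XX}$. By (7), $S_{XX}\equiv1$ or $4\pmod{\mathfrak p}$, and hence $S_{XX}=1$. Thus
$$\sum_{Y\notin R}|S_{XY}|^2=p^2-|R|>2p.\tag{8}$$

Now decompose $e_X=\sum v_\omega$ into weight vectors for the abelian normal subgroup $1+p\,\mathfrak{sl}_2(\mathbb F_p)$ of $SL_2(\mathbb Z/p^2)$. The weights $\omega$ are linear forms on $\mathfrak{sl}_2(\mathbb F_p)$, which has standard basis $\mathsf e,\mathsf h,\mathsf f$. Since $X\in R$, every weight that occurs has $\omega(\mathsf e)\ne0$. The objects outside $R$ span the $u_p$-invariants, so
$$p^{-2}\sum_{Y\notin R}|S_{XY}|^2=\sum_{\omega(\mathsf f)=0}\|v_\omega\|^2.$$
Since $e_X$ is an eigenvector of $u_y$, we may replace $\mathsf f$ by its conjugate $\mathsf f+y\mathsf h-y^2\mathsf e$, for any $y\in\mathbb F_p$. Each $\omega$ vanishes on at most two of these $p$ elements. Averaging over $y$ bounds the sum by $2/p$, contradicting (8).

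Hence $e=1$. Fix a primitive $p$-th root of unity $\zeta$, write $t_{\mathbf 1}=\zeta^c$, and put $I_k=\{X:t_X=\zeta^k\}$. Give the signed basis vector $\pm e_X$ the dimension $\pm d_X$.

The vector $j_a=h_a^{-1}e_{\mathbf 1}$ is a signed basis vector of dimension $1$ in $V_{ca^2}$. It satisfies $Sj_a=\sigma_a(d)$ and $\langle h_ySj_a,j_b\rangle=1$. So (2) becomes
$$\sum_{X\in I_k}\sigma_a(d_X)\sigma_b(d_X)=p\langle j_a,j_b\rangle+\varepsilon\sum_{y\ne0}\zeta^{k/y+c(a^2+b^2)y}.\tag{9}$$

Let $K\subset\mathbb Q(\zeta)$ be the real field generated by the $d_X$, and let $n\ge2$ be its degree. Let $H\subset\mathbb F_p^\times$ be the subgroup fixing $K$; its order $f=(p-1)/n$ is even. The Gaussian periods $\eta_x=\sum_{h\in H}\zeta^{xh}$, for $x\in\mathbb F_p^\times/H$, form a basis of the ring of integers $O_K$. They sum to $-1$, and
$$p\langle j_a,j_b\rangle=p\,\delta_{aH,bH}=\sum_x\eta_{ax}\eta_{bx}+f.\tag{10}$$
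The maps $\sigma_a\otimes\sigma_b$ separate the elements of $K\otimes_{\mathbb Q}K$. So (9) and (10) determine $\sum_{I_k}d_X^{\otimes2}$.

### 6.2 The case $c=0$

The set $I_0$ contains the $n$ objects underlying the $j_a$, and $\sum_{I_0}d_X^2=p+\varepsilon(p-1)$. Hence $\varepsilon=1$, and
$$\sum_{X\in I_k}d_X^{\otimes2}=\sum_x\eta_x^{\otimes2}+(f-1+p\delta_{k0})\,1^{\otimes2}.$$
Apply Lemma 5(a) with $O=O_K$ and $\Gamma=\mathbb Z$. It gives integers $m_k$ and $n$ orthogonal signed basis vectors $e_{k,x}\in V_k$ of dimensions $\eta_x+m_k$. The other objects of $I_k$ have dimension $\pm1$, and their number is $f-1+p\delta_{k0}+2m_k-nm_k^2$. Therefore
$$nm_k^2-2m_k\le f-1\quad(k\ne0),\qquad nm_0^2-2m_0\le f+n(f-1).\tag{11}$$

Since $nf\ge12$, we have $nf^2-2f>f+n(f-1)$. So $|m_k|<f$, and $0<f+m_k<p$. As $\eta_x+m_k\equiv f+m_k\pmod{\mathfrak p}$ and $d_X^2\mid p^2$, all dimensions are units. Thus
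$$R_k=\sum_x(\eta_x+m_k)^{-1}$$
is an integer congruent to $n/(f+m_k)$ modulo $p$.

Let $\lambda$ be a nontrivial character of $\mathbb F_p^\times/H$, with Gauss sum $g(\lambda)=\sum_{y\neq0}\lambda(y)\zeta^y$. Summing over $\mathbb F_p^\times/H$, put $v_\lambda=\sum_a\lambda(a)j_a$ and $z_{k,\lambda}=\sum_x\bar\lambda(x)e_{k,x}$. Then
$$Sv_\lambda=g(\lambda)\sum_kz_{k,\lambda}.\tag{12}$$
By (1), (12) and $g(\lambda)g(\bar\lambda)=p$,
$$pw^{-1}P_0wv_\lambda=v_\lambda+\sum_{y\ne0}\bar\lambda(y)u_ywv_\lambda=v_\lambda+\sum_{k\ne0}\lambda(k)z_{k,\lambda}.$$
Since $pw^{-1}=\bar S=Sh_{-1}$, this says
$$\bar Sz_{0,\lambda}=g(\bar\lambda)\Big(v_\lambda+\sum_{k\ne0}\lambda(k)z_{k,\lambda}\Big).\tag{13}$$

**Suppose $n\ge3$.** Let $x,x',x''$ be linear combinations of columns of $S$ with algebraic integer coefficients. By the Verlinde formula, $p^{-2}\sum_Xx_Xx'_Xx''_X/d_X$ is an algebraic integer. This expression is unchanged if basis vectors change sign.

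Choose nontrivial characters with $\lambda_1\lambda_2\lambda_3=1$. Apply the preceding remark to the three vectors (12), and then to the three vectors (13). A product of three Gauss sums times its complex conjugate equals $p^3$, so we obtain
$$\sum_kR_k\equiv0,\qquad n+\sum_{k\ne0}R_k\equiv0\pmod p.$$
Hence $R_0\equiv n$, which gives $m_0=1-f$. Now (11) gives $(f-2)(n(f-1)+1)\le0$, so $f=2$ and $n\ge6$. Then (11) gives $m_k=0$ for $k\ne0$. But in that case
$$n+\sum_{k\ne0}R_k\equiv n(p+1)/2\not\equiv0\pmod p,$$
a contradiction.

**Suppose $n=2$.** Then $p\equiv1\pmod4$, and the two vectors $e_{0,x}$ have dimensions $(b\pm\sqrt p)/2$ with $b=2m_0-1$. These are units, so $b^2=p\pm4$. For $p\ge13$ this implies $|b|\le p/4$.

Since $\sum_{I_0}d_X^2=2p-1$, there are at least $p-5$ objects $W\in I_0$ of dimension $\pm1$ other than those underlying the $j_a$. For such $W$, (13) shows that $(Se_{0,x})_W$ is independent of $x$. Comparing dimensions gives $h_a^{-1}e_{0,1}=e_{0,a}$, so $\sigma_a(Se_{0,1})=Se_{0,a}$. Hence $(Se_{0,1})_W$ is a rational integer.

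By (7), this integer is congruent to $\pm(p+b)/2$ modulo $p$. So its absolute value is at least $3p/8$. Then
$$p^2=\|Se_{0,1}\|^2\ge(p-5)\cdot9p^2/64>p^2,$$
a contradiction.

### 6.3 The case $c\ne0$

Since $j_a\in V_{ca^2}$, we have $H=\{\pm1\}$, $n=(p-1)/2$ and $\eta_x=\zeta^x+\zeta^{-x}$. Put $\chi=(-1)^n$, $\varepsilon'=\varepsilon\chi$ and $\kappa=4ck$. Evaluating two quadratic Gauss sums gives, for $a,b\neq0$,
$$\sum_{x^2+y^2=\kappa}\zeta^{ax+by}=\frac1p\sum_{j,x,y}\zeta^{j(x^2+y^2-\kappa)+ax+by}=\chi\sum_{j\ne0}\zeta^{-j\kappa-(a^2+b^2)/(4j)}.$$
The substitution $j=-1/(4cy)$ turns the last sum into the one in (9). Hence
$$\sum_{X\in I_k}d_X^{\otimes2}=\sum_x\eta_x^{\otimes2}+2\cdot1^{\otimes2}+\varepsilon'\sum_{x^2+y^2=\kappa}\zeta^x\otimes\zeta^y.$$

Each nonzero class $\pm x$ is of exactly one of four kinds:

* it is *free*, meaning that $\kappa-x^2$ is a non-residue;
* it is *paired* with a different nonzero class $\pm y$, where $x^2+y^2=\kappa$;
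* it is the class $\pm r$ with $r^2=\kappa$, if such a nonzero class exists;
* it is the class $\pm z$ with $2z^2=\kappa$, if such a nonzero class exists.

Terms involving a class that does not exist are omitted below. Let $\beta_1,\dots,\beta_\ell$ be the following numbers: $\eta_x$ for each free class, $\eta_x+\varepsilon'\eta_y$ for each pair, and $\eta_r+\varepsilon'$. Then
$$\sum_{X\in I_k}d_X^{\otimes2}=\sum_i\beta_i^{\otimes2}+(1+\varepsilon')\eta_z^{\otimes2}+\mu\,1^{\otimes2}.$$
Here $\mu=1$ if $\kappa$ is a nonzero square, $\mu=2$ if $\kappa$ is a non-residue, and $\mu=2+\varepsilon'$ if $\kappa=0$.

**Lemma 6.** *Up to sign, the dimensions in $I_k$ consist of $\beta_1,\dots,\beta_\ell$ and at most $\mu$ copies of $1$, with one addition. If $\varepsilon'=1$ and $z$ exists, there are two further dimensions, either $\eta_z,\eta_z$ or $\eta_z+1,\eta_z-1$.*

*Proof.* Let $\kappa\ne0$. The circle $x^2+y^2=\kappa$ has $p-\chi$ points. So there are $(p-2+\chi)/4$ free classes and at least one pair. Thus $\ell\ge5$, unless $p=13$ and $\kappa$ is a non-residue. In that case $\ell=4$ and $z$ exists.

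If $\varepsilon'=-1$, take $\Gamma=\mathbb Z$. Since there is a pair, $\Lambda\supseteq D_\ell$. If $z$ exists, then $\Lambda=\mathbb Z^\ell$. So Lemma 5(b) gives the claim.

If $\varepsilon'=1$, take $\Gamma=\mathbb Z+\mathbb Z\eta_z$. Lemma 5(a) applies, with $b=1-\mu-\eta_z$. Write $\gamma=g+g'\eta_z$. The remainder in Lemma 5(a) has the positive semidefinite matrix
$$\begin{pmatrix}\mu+2(\mu-1)g-\ell g^2&g+(\mu-1)g'-\ell gg'\\ g+(\mu-1)g'-\ell gg'&2+2g'-\ell g'^2\end{pmatrix}.$$
If $\ell\ge5$, the diagonal forces $g=g'=0$. If $\ell=4$, then $\mu=2$ and the diagonal forces $g,g'\in\{0,1\}$. A value $1$ would give a zero diagonal entry together with a nonzero off-diagonal entry. So again $\gamma=0$.

The coefficients of $1$ and $\eta_z$ in the remaining dimensions therefore form orthogonal integer vectors of norms $\mu\le2$ and $2$. This gives the stated possibilities.

Now let $\kappa=0$. If $p\equiv3\pmod4$, all classes are free and $\ell=n$. If $p\equiv1\pmod4$, all are paired and $\ell=n/2$.

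Suppose $p\equiv3\pmod 4$ or $\varepsilon'=1$. Lemma 5(a) with $\Gamma=\mathbb Z$ gives $\mu+2\gamma-\ell\gamma^2\ge0$. So $\gamma=0$, except that $\gamma=1$ is possible for $p=13,17$. For these primes the $\beta_i$ are the roots of $X^3+X^2-4X+1$, respectively $X^4+X^3-6X^2-X+1$. So $\beta_i+1$ has norm $\pm5$, respectively $\pm4$. This contradicts $d_X^2\mid p^2$.

Suppose $p\equiv1\pmod4$ and $\varepsilon'=-1$. Take $\Gamma=0$ and add $1$ to the list of the $\beta_i$. Then $\Lambda=D_{n/2+1}$, and Lemma 5(b) gives the claim for $p>13$. For $p=13$, the automorphism $\sigma_2$ acts by
$$\eta_1-\eta_5\mapsto\eta_2-\eta_3\mapsto\eta_4-\eta_6\mapsto-(\eta_1-\eta_5).$$
It therefore exchanges the two exceptional possibilities in Lemma 5(b). The set $\{\pm d_X:X\in I_0\}$ is Galois stable, so neither occurs. ∎

We now count the self-dual simple objects in two ways. Call their number $N_{\rm sd}$.

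**Lower bound.** Any $n\ge6$ of the numbers $1,\eta_x$ are linearly independent. So the object of dimension $\pm\beta_i$ is the only one in $I_k$ with that dimension, and it is self-dual. As $k$ varies, each class is free $n$ times, each pair of classes occurs once, and each class occurs once as $\pm r$. Hence
$$N_{\rm sd}\ge n^2+\binom n2+n=\frac{(p-1)(3p-1)}8.\tag{14}$$

**Upper bound.** Put $F(\alpha)=\sigma_{1/2}(\alpha)^4/\alpha^2$. We use a relation between indicators and the Galois action that goes back to Bantay [B]. By (F6), the Verlinde formula and $se_{\mathbf 1}=s^{-1}e_{\mathbf 1}$,
$$\nu(X)=\sum_W\frac{\bar s_{XW}}{s_{\mathbf 1W}}\,(st^2s^{-1})_{W\mathbf 1}\,(st^{-2}s^{-1})_{W\mathbf 1}.$$
By (1), the product of the last two factors is $\sigma_{1/2}(d_W)^2/p^2$. Since $\bar s$ is unitary,
$$N_{\rm sd}=\sum_X\nu(X)^2=p^{-2}\sum_WF(d_W).$$
Let $\sum'$ denote a sum over nonzero classes, or over unordered pairs of distinct nonzero classes. Lemma 6 gives
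$$\begin{aligned}p^2N_{\rm sd}\le{}&(n+2)\sum{}'F(\eta_x)+\sum{}'F(\eta_x+\varepsilon'\eta_y)\\&+2\sum{}'F(\eta_x+1)+\sum{}'F(\eta_x-1)+3n+3.\end{aligned}\tag{15}$$

The numbers $\eta_x$ for $x\in\mathbb F_p$, with $\eta_0=2$, are the roots of the polynomial $Q$ defined by $Q(2\cos\theta)=2\cos p\theta-2$. Expanding $Q'/Q$ at $0$ and at $1$ gives
$$\sum_{x\in\mathbb F_p}\Big(\frac2{\eta_x}\Big)^i=\chi p,\quad p^2,\quad\chi\frac{p^3+p}2,\quad\frac{p^4+2p^2}3\qquad(i=1,2,3,4),$$
$$\sum_{x\in\mathbb F_p}\frac1{(\eta_x-1)^2}=\frac{2p^2\pm p}3.$$
We estimate the terms of (15), using $\eta_x=\eta_{x/2}^2-2$.

*Single periods.* We have $F(\eta_x)=(1+2/\eta_x)^2$, so
$$a_1:=\sum{}'F(\eta_x)=\tfrac12(p^2+p+2\chi p-4)\le\tfrac12p(p+3),$$
$$a_2:=\sum{}'F(\eta_x)^2=\tfrac16p^4+\chi p^3+\tfrac{10}3p^2+(\tfrac12+3\chi)p-8.$$

*Pairs.* Put $u=(x+y)/2$ and $v=(x-y)/2$. This substitution permutes the pairs of classes, and
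$$\eta_x+\eta_y=\eta_u\eta_v,\qquad\eta_x-\eta_y=(\zeta^u-\zeta^{-u})(\zeta^v-\zeta^{-v}).$$
For $\varepsilon'=1$, the sum over pairs is therefore $(a_1^2-a_2)/2$. For $\varepsilon'=-1$, it is $\sum'\tan^2(\pi u/p)\tan^2(\pi v/p)=\binom p4$. In both cases it is at most $p^4/24+p^3/4$.

*Shifted periods.* We have
$$F(\eta_x+1)=\frac{(\eta_{x/2}+1)^2}{(\eta_{x/2}-1)^2}\le\frac9{(\eta_{x/2}-1)^2},\qquad F(\eta_x-1)\le\frac{81}{(\eta_x-1)^2}.$$
So these terms contribute at most $99\,p(2p+1)/6$ to (15).

For $p\ge13$, these estimates give
$$N_{\rm sd}\le\frac{(p+3)^2}{4p}+\frac{p^2}{24}+\frac p4+\frac{33(2p+1)}{2p}+\frac{3n+3}{p^2}<\frac{p^2}{24}+\frac p2+37.$$
Comparing with (14) yields $p^2/3-p<37$, which is false for $p\ge13$.

Both cases are impossible. Hence every modular category of dimension $p^2$ with $p\ge13$ is pointed.

### 6.4 Proofs of Theorems B and C

**Proof of Theorem B.** It remains to treat the case where $\mathcal C'$ is nontrivial. By (F1), $\mathcal C'$ has dimension $p$ or $p^2$. This is odd, so $\mathcal C'$ is Tannakian with trivial twists. The de-equivariantization of $\mathcal C$ is modular of dimension $p$ or $1$, and is pointed by Theorem A. So $\mathrm{FPdim}\,\mathcal C=p^2$. For odd $p$, a fusion category of Frobenius–Perron dimension $p^2$ is pointed [ENO1, Prop. 8.32]. ∎

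**Proof of Theorem C.** Let $\dim\mathcal C=p$. For $p\le5$ the statement is [O, Example 5.1.2], and for $p=7,11$ it is [S, Thm. 5.5]. For $p\ge13$, the Drinfeld center $\mathcal Z(\mathcal C)$ is modular of dimension $p^2$, so it is pointed by Theorem B. Every simple object of $\mathcal C$ is a summand of the image of a simple object of $\mathcal Z(\mathcal C)$, and is therefore invertible. ∎
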